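# A short proof of the endpoint theorem for discrete spherical averages along factorials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Li, Liang and Shen characterized the sequences of squared radii $\mu_k!$ for which the discrete spherical maximal function on $\mathbb Z^d$, $d\ge5$, satisfies a weak $\ell\log^\gamma\ell$ estimate. We give a short self-contained proof of both directions, for all $\gamma>0$. It uses one upper bound for a theta function and no asymptotic formula. It also removes the $\log\log$ term from their general upper bound.

## 1. Introduction

Let $d\ge5$. Implicit constants depend only on $d$, and functions called $f$ are finitely supported on $\mathbb Z^d$. For a positive integer $\lambda$ put

$$A_\lambda f(x)=\frac1{s_\lambda}\sum_{|n|^2=\lambda}f(x-n),\qquad s_\lambda=\#\{n\in\mathbb Z^d:|n|^2=\lambda\}.$$

Given positive integers $\mu_1<\mu_2<\cdots$, put

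$$A_\star f=\sup_k|A_{\mu_k!}f|,\qquad \mathcal N(t)=\#\{k:\mu_k\le t\}.$$

### Known results

Magyar, Stein and Wainger [MSW] proved that $\sup_\lambda|A_\lambda f|$ is bounded on $\ell^p$ exactly when $p>d/(d-2)$. Ionescu [I] proved restricted weak type at that endpoint. Cook [C] showed that $A_\star$ is bounded for all $p>1$ when $\mu_k=2^k$. Kesler, Lacey and Mena [KLM] extended this to sequences with $\log\mu_k/\log k\to\infty$, and asked about an $\ell\log\ell$ estimate.

Lee, Li, Liang and Shen answered this question as follows. For $\gamma>0$, let $K_\gamma\le\infty$ be the least constant such that, for all $f$ and all $\alpha>0$,

$$\#\{A_\star f>\alpha\}\le K_\gamma\sum_x\frac{|f(x)|}{\alpha}\,\mathcal L\Big(\frac{|f(x)|}{\alpha}\Big)^\gamma,\qquad \mathcal L(t)=1+\log^+t.$$

Let $B_\gamma=\sup_{N\ge2}\mathcal N(N)/(1+\log N)^\gamma$.

**Main Theorem** ([LLLS, Theorems 1.1 and 1.5]). *For every $\gamma>0$, $K_\gamma$ is finite if and only if $B_\gamma$ is finite. More precisely,*

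$$K_\gamma\lesssim1+\gamma^{-1}+(1+24\log2)^\gamma B_\gamma,\qquad B_\gamma\lesssim1+\frac{[4(d-1)]^\gamma}{1-2^{-\gamma}}K_\gamma .$$

They derive the first inequality from an estimate for arbitrary sequences [LLLS, Theorem 1.4], in which $\mathcal L(t)^\gamma$ is replaced by $\log(e+\mathcal L(t))+\mathcal N(2^{24\mathcal L(t)})$. We know of no other proof. Their separate theorem on restricted weak type for blocks of radii is not treated here.

### What is new

We deduce the Main Theorem from two statements. The first improves [LLLS, Theorem 1.4]. The second is a form of the lower bound in [LLLS, §5].

**Theorem A.** *For every sequence $(\mu_k)$, every $f$ and every $\alpha>0$,*

$$\#\{A_\star f>\alpha\}\lesssim\sum_x\frac{|f(x)|}{\alpha}\Big(1+\mathcal N\Big(\frac{|f(x)|}{\alpha}\Big)\Big).$$

**Theorem B.** *There is an absolute constant $N_*\ge2$ with the following property. For every sequence $(\mu_k)$ and every real $N\ge N_*$, there are a finite nonempty set $H\subset\mathbb Z^d$ and a number $1\le t\le\frac14N^{4(d-1)}$ such that*

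$$\#\{A_\star\mathbf 1_H>1/t\}\gtrsim\big(\mathcal N(N)-\mathcal N(\log N)\big)\,t\,\#H .$$

**Proof of the Main Theorem.** Since $\mathcal N(t)\le1$ for $t<2$, we have $1+\mathcal N(t)\le(2+B_\gamma)\mathcal L(t)^\gamma$ for all $t\ge0$. So Theorem A gives the stronger bound $K_\gamma\lesssim1+B_\gamma$, uniformly in $\gamma$.

In Theorem B we have $\mathcal L(t)\le4(d-1)\log N$. Since $\log N\le\sqrt N$, testing the definition of $K_\gamma$ on $f=\mathbf 1_H$ and $\alpha=1/t$ gives

$$\mathcal N(N)-\mathcal N(\sqrt N)\lesssim K_\gamma\,[4(d-1)\log N]^\gamma\qquad(N\ge N_*).$$

Apply this to $N,N^{1/2},N^{1/4},\dots$ until the argument falls below $N_*$. Summing the geometric series and using $\mathcal N(N_*)\le N_*$ gives the second inequality. ∎

The proofs of Theorems A and B rest on three simplifications.

1. **The major arcs are never evaluated.** In physical space, each arc contributes a smooth spherical shell times a periodic function. We choose the arc length so that the shells satisfy Hörmander's condition, and treat the periodic factor by cutting $\mathbb Z^d$ into cubes. This replaces the approximation and sampling theorems of [MSW] and all use of stationary phase. It also replaces the frequency decomposition, randomization and weak-type sampling theorem of [LLLS].
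2. **The values of $f$ are grouped by the size of $\mathcal N(f)$.** A union bound then replaces the logarithmic summation inequality in weak $\ell^1$.
3. **Necessity needs only an upper bound for lattice points in a residue class.** This follows from the same theta estimate. It replaces the asymptotic formula of [LLLS] and its analysis of the singular series.

Several ideas are borrowed. Gaussian weights in the circle method are classical and are used in [MSW]. Collecting the small denominators into one nonnegative weight comes from [C, KLM]. Splitting into weak $\ell^1$ and $\ell^2$ parts appears in [I, LLLS], and [LLLS] also derives a Hörmander condition from the growth of the radii. The test in §5 is that of [LLLS, §5], and obstructions of this kind go back to Zienkiewicz (see [H]).

### Two classical facts

Write $e(t)=e^{2\pi it}$. First,

$$s_\lambda\gtrsim\lambda^{d/2-1}.\tag{1}$$

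Indeed, there are $\gtrsim\lambda^{(d-4)/2}$ vectors $n'\in\mathbb Z^{d-4}$ for which $v=\lambda-|n'|^2$ is odd and at least $\lambda/2$. By Jacobi's theorem, each such $v$ has at least $8v$ representations as a sum of four squares.

Second, if $(a,q)=1$ and $\ell\in\mathbb Z$, the Gauss sum $G_\ell=q^{-1}\sum_{n\bmod q}e((an^2-\ell n)/q)$ satisfies

$$|G_\ell|^2\le q^{-1}\#\{h\bmod q:q\mid2ah\}\le2/q,\tag{2}$$

as one sees by expanding the square.

## 2. A theta function

Fix a real $R\ge1$ and put

$$S(\theta,\xi)=\sum_{n\in\mathbb Z}e^{-\pi n^2/R^2}e(\theta n^2+\xi n),\qquad\theta,\xi\in\mathbb T=\mathbb R/\mathbb Z.$$

By Dirichlet's theorem, each $\theta$ can be written as

$$\theta=a/q+\beta,\qquad(a,q)=1,\quad1\le q\le R,\quad|\beta|\le1/(qR).$$

Fix a measurable choice, and regard $q$, $\beta$ and

$$D=q(1+R^2|\beta|)\in[1,2R]$$

as functions of $\theta$. At most $q_0$ fractions in $\mathbb T$ have denominator $q_0$. Integrating in $\beta$ therefore gives, for $\tau\ge0$ and $\delta\in\{\frac12,\frac32\}$,

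$$\int_{\{q=q_0,\ R^2|\beta|\ge\tau\}}D^{-1-\delta}\,d\theta\lesssim R^{-2}q_0^{-\delta}(1+\tau)^{-\delta}.\tag{3}$$

**Lemma 1.** *If $p$ is a positive integer coprime to $q$, then for all $\xi$,*

$$\frac1p\sum_{j=0}^{p-1}|S(\theta,\xi+j/p)|\lesssim\frac R{\sqrt D}\Big(\frac1p+\frac DR\Big).\tag{4}$$

*In particular, taking $p=1$, we have for all $\theta$ and $\xi$*

$$|S(\theta,\xi)|\lesssim R/\sqrt D.\tag{5}$$

*Proof.* Put $z=R^{-2}-2i\beta$. Expand $e(an^2/q)=\sum_{\ell\bmod q}G_\ell\,e(\ell n/q)$. Poisson summation gives

$$S(\theta,\xi)=z^{-1/2}\sum_{\ell\in\mathbb Z}G_\ell\,e^{-\pi(\xi+\ell/q)^2/z}.$$

Here $\operatorname{Re}(1/z)=(R|z|)^{-2}$. The numbers $j/p+\ell/q$, with $0\le j<p$ and $\ell\in\mathbb Z$, run exactly once through $(pq)^{-1}\mathbb Z$. The sum of a Gaussian over the integers is at most its maximum plus its integral. So (2) gives

$$\sum_{j=0}^{p-1}|S(\theta,\xi+j/p)|\le\Big(\frac2{q|z|}\Big)^{1/2}\big(1+pqR|z|\big).$$

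Finally, $q|z|$ is comparable to $D/R^2$. ∎

## 3. Spheres and shells

Fix a smooth $\psi$ with $\mathbf 1_{[-1,1]}\le\psi\le\mathbf 1_{[-2,2]}$, and let $w(v)=\int\psi(t)e(tv)\,dt$, a Schwartz function. Write $R_m=\sqrt{m!}$. For $m\ge8$ define, on $\mathbb R^d$,

$$\Phi_m(x)=e^{-\pi|x|^2}\,m\,w\big(m(|x|^2-1)\big),\qquad\phi_m(x)=R_m^{-d}\,\Phi_m(x/R_m).$$

Thus $\phi_m$ is a smooth shell of radius $R_m$ and thickness $R_m/m$. On $\mathbb Z^d$ define

$$\sigma_m(n)=e^{-\pi}R_m^{2-d}\,\mathbf 1_{\{|n|^2=m!\}},\qquad\chi_r(n)=e(r|n|^2).$$

Let $q(r)$ be the reduced denominator of a rational $r$. Let $F_m$ be the set of rationals $r\in[0,1)$ with $q(r)\le R_m^{1/4}$.

**Lemma 2.** *For $m\ge8$ we have, on $\mathbb Z^d$,*

$$\sigma_m=\phi_m\sum_{r\in F_m}e(-r\,m!)\,\chi_r+\rho_m,\qquad\text{where}\quad\|\rho_m*f\|_2\lesssim m^{-3/2}\|f\|_2.$$

*Proof.* Use §2 with $R=R_m$, and put

$$\eta(\theta)=\sum_{r\in F_m+\mathbb Z}\psi\big(R^2(\theta-r)/m\big).$$

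The points $r$ are $R^{-1/2}$-separated and $4m/R^2<R^{-1/2}$, so the summands have disjoint supports. Hence $0\le\eta\le1$, and $\eta(\theta)=1$ unless $q>R^{1/4}$ or $R^2|\beta|>m$.

Insert $1=\eta+(1-\eta)$ into the identity

$$\sigma_m(n)=R^{2-d}e^{-\pi|n|^2/R^2}\int_{\mathbb T}e\big(\theta(|n|^2-R^2)\big)\,d\theta .$$

For an integer $k$,

$$\int_{\mathbb T}\eta(\theta)e(\theta k)\,d\theta=\frac m{R^2}\,w\Big(\frac{mk}{R^2}\Big)\sum_{r\in F_m}e(rk).$$

So $\eta$ contributes exactly the stated main term. The contribution $\rho_m$ of $1-\eta$ has Fourier transform

$$\sum_n\rho_m(n)e(n\cdot\xi)=R^{2-d}\int_{\mathbb T}(1-\eta(\theta))\,e(-R^2\theta)\prod_{i=1}^dS(\theta,\xi_i)\,d\theta .$$

By (5), $d\ge5$ and (3), its modulus is

$$\lesssim R^2\int_{\mathbb T}(1-\eta)D^{-5/2}\,d\theta\lesssim\sum_{q>R^{1/4}}q^{-3/2}+m^{-3/2}\sum_{q\ge1}q^{-3/2}\lesssim m^{-3/2}.$$

Plancherel's theorem finishes the proof. ∎

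**Lemma 3.** *The operator $\mathcal Mg=\sup_{m\ge8}|\phi_m*g|$ on $\mathbb R^d$ is of weak type $(1,1)$ and is bounded on $L^2$.*

*Proof.* Polar coordinates with $v=|x|^2$, and direct differentiation, give

$$\int(1+|x|)\,|\Phi_m(x)|\,dx\lesssim\int m\,|w(m(v-1))|\,dv\lesssim1,\qquad|\nabla\Phi_m(x)|\lesssim m^2e^{-|x|}.\tag{6}$$

In particular, $\mathcal M$ is bounded on $L^\infty$. For $h\ne0$, (6) and $R_m/m^2\ge R_{m-4}/4$ give

$$\int_{|x|>2|h|}|\phi_m(x-h)-\phi_m(x)|\,dx\lesssim\min\Big(1,\ \frac{R_m}{|h|},\ \frac{|h|}{R_{m-4}}\Big).$$

The terms with $R_m\le|h|$, and those with $R_{m-4}\ge|h|$, are dominated by geometric series. At most four terms remain. Hence

$$\sum_{m\ge8}\int_{|x|>2|h|}|\phi_m(x-h)-\phi_m(x)|\,dx\lesssim1.\tag{7}$$

The weak type bound is now Zo's lemma [Z], whose proof we recall. Take the Calderón–Zygmund decomposition $g=g_0+\sum_Iu_I$ at height $\alpha$. Then $\mathcal Mg_0\le C\alpha$ everywhere. Let $I^*$ be the ball concentric with the cube $I$, of radius $\operatorname{diam}I$. Since $\int u_I=0$, (7) gives $\int_{\mathbb R^d\setminus I^*}\mathcal Mu_I\lesssim\|u_I\|_1$. Therefore

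$$|\{\mathcal Mg>(C+1)\alpha\}|\lesssim\sum_I|I^*|+\alpha^{-1}\sum_I\|u_I\|_1\lesssim\alpha^{-1}\|g\|_1 .$$

Marcinkiewicz interpolation gives the $L^2$ bound. ∎

We now attach a periodic factor. For a function $P$ on $\mathbb Z^d$ that is periodic modulo $q$, let $\langle P\rangle$ be its mean over a period. Put $\widehat P(\ell)=\langle P(n)e(-\ell\cdot n/q)\rangle$ for $\ell\in\mathbb Z^d$. Also put

$$\kappa_m(n)=m^2R_m^{-d-1}e^{-|n|/R_m},\qquad\text{so that}\quad\|\kappa_m\|_{\ell^1}\lesssim m^2/R_m .$$

**Lemma 4.** *Let $P$ be periodic modulo $q$. For each $f$ there is a function $T_Pf\ge0$ on $\mathbb Z^d$ such that*

$$\sup_{\alpha>0}\alpha\,\#\{T_Pf>\alpha\}\lesssim\langle|P|\rangle\,\|f\|_1,\qquad\|T_Pf\|_2\lesssim\|\widehat P\|_\infty\|f\|_2,$$

*and, for every $m\ge8$ with $R_m\ge q$,*

$$|(\phi_mP)*f|\lesssim T_Pf+q\,\|P\|_\infty\,\kappa_m*|f| .$$

*Proof.* Tile $\mathbb R^d$ by the cubes $I=qv+[0,q)^d$, $v\in\mathbb Z^d$, and let $I(x)$ be the cube containing $x$. For $b\in(\mathbb Z/q\mathbb Z)^d$, let $g_b$ be the function on $\mathbb R^d$ whose constant value on $I$ is

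$$g_b(I)=q^{-d}\sum_{y\in I\cap\mathbb Z^d}P(b-y)f(y).$$

For fixed $I$, this is a convolution on $(\mathbb Z/q\mathbb Z)^d$. Apply the triangle inequality and Plancherel's theorem on that group, and sum over $I$. This gives

$$q^{-d}\sum_b\|g_b\|_{L^1}\le\langle|P|\rangle\|f\|_1,\qquad q^{-d}\sum_b\|g_b\|_{L^2}^2\le\|\widehat P\|_\infty^2\|f\|_2^2.\tag{8}$$

For $x\equiv b\pmod q$, define $T_Pf(x)=\inf_{I(x)}\mathcal Mg_b$. Each cube has volume $q^d$ and contains one point of each residue class, so

$$\#\{T_Pf>\alpha\}\le q^{-d}\sum_b|\{\mathcal Mg_b>\alpha\}|,\qquad\|T_Pf\|_2^2\le q^{-d}\sum_b\|\mathcal Mg_b\|_{L^2}^2 .$$

Lemma 3 and (8) now give both norm bounds.

Finally, for $x\equiv b\pmod q$ and any $x'\in I(x)$,

$$\phi_m*g_b(x')=\sum_{y\in\mathbb Z^d}P(x-y)f(y)\cdot q^{-d}\int_{I(y)}\phi_m(x'-y')\,dy' .$$

Here $|(x'-y')-(x-y)|\lesssim q\le R_m$. By the gradient bound in (6), the average over $I(y)$ equals $\phi_m(x-y)+O(q\,\kappa_m(x-y))$. Thus

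$$|(\phi_mP)*f(x)|\le\mathcal Mg_b(x')+Cq\|P\|_\infty\,\kappa_m*|f|(x).$$

Take the infimum over $x'$. ∎

## 4. Proof of Theorem A

**Proposition 5.** *For every integer $N\ge1$, every $f\ge0$ and every $\alpha>0$,*

$$\#\Big\{\sup_{m>N}A_{m!}f>\alpha\Big\}\lesssim\frac{\|f\|_1}{\alpha}+\frac{\|f\|_2^2}{N\alpha^2}.$$

*Proof.* Each $A_\lambda$ is a contraction on $\ell^1$. The averages with $m\le8$ therefore contribute $O(\|f\|_1/\alpha)$, and we may assume $N\ge8$. Put $Q=\lfloor N/8\rfloor!$ and

$$P(n)=\sum_{a=0}^{Q-1}\chi_{a/Q}(n)=Q\,\mathbf 1_{\{|n|^2\equiv0\ (\mathrm{mod}\ Q)\}} .$$

The function $\chi_r$ is periodic modulo $q(r)$, and (2) gives $\|\widehat{\chi_r}\|_\infty\lesssim q(r)^{-5/2}$. Since $P\ge0$,

$$\langle|P|\rangle=\sum_{a=0}^{Q-1}\langle\chi_{a/Q}\rangle\lesssim\sum_{q\mid Q}q\cdot q^{-5/2}\lesssim1.\tag{9}$$

Let $m>N$. Multinomial coefficients are integers, so $Q^8$ divides $m!$, and in particular $Q\le R_m^{1/4}$. Hence every $r=a/Q$ with $0\le a<Q$ lies in $F_m$ and has $e(-r\,m!)=1$. In Lemma 2, these fractions together contribute $\phi_mP$. Every other $r\in F_m$ has $q(r)\nmid Q$, and so $q(r)>N/8$.

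Apply Lemma 4 to $P$ and to each remaining $\chi_r$. The coefficients of $\kappa_m*f$ add up to at most $Q^2+\sum_{r\in F_m}q(r)\le2R_m^{3/4}$. Since $A_{m!}f\lesssim\sigma_m*f$ by (1), we obtain

$$\sup_{m>N}A_{m!}f\lesssim T_Pf+E,$$

where

$$E=\sum_{\substack{r\in\mathbb Q\cap[0,1)\\ q(r)>N/8}}T_{\chi_r}f+\sum_{m>N}\Big(R_m^{3/4}\,\kappa_m*f+|\rho_m*f|\Big).$$

By Lemma 4 and (9), $\#\{T_Pf>\alpha\}\lesssim\|f\|_1/\alpha$ for all $\alpha>0$. By Lemmas 2 and 4,

$$\|E\|_2\lesssim\Big(\sum_{q>N/8}q^{-3/2}+\sum_{m>N}\big(m^2R_m^{-1/4}+m^{-3/2}\big)\Big)\|f\|_2\lesssim N^{-1/2}\|f\|_2 .$$

Chebyshev's inequality completes the proof. ∎

**Proof of Theorem A.** We may assume $f\ge0$ and $\alpha=1$. Write $f=\sum_{j\ge1}f_j$, where $f_j$ is the restriction of $f$ to the set

$$\{x:\ 4^{j-1}\le1+\mathcal N(f(x))<4^j\}.$$

Put $N_j=\mu_{4^j}$. Since $\mathcal N(N_j)=4^j$, we have $f_j\le N_j$, and so $\|f_j\|_2^2\le N_j\|f_j\|_1$. Also

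$$A_\star f\le\sum_j\sum_{k\le4^j}A_{\mu_k!}f_j+\sum_j\sup_{m>N_j}A_{m!}f_j .$$

If $A_\star f(x)>1$, then either the double sum exceeds $\frac12$ at $x$, or the $j$-th supremum exceeds $2^{-j-1}$ for some $j$. The double sum has $\ell^1$ norm $\sum_j4^j\|f_j\|_1$. Proposition 5 therefore gives

$$\#\{A_\star f>1\}\lesssim\sum_j\Big(4^j\|f_j\|_1+2^j\|f_j\|_1+4^j\frac{\|f_j\|_2^2}{N_j}\Big)\lesssim\sum_j4^j\|f_j\|_1 .$$

The last sum is at most $4\sum_xf(x)\big(1+\mathcal N(f(x))\big)$. ∎

## 5. Proof of Theorem B

For a prime $p$, define a probability distribution on $(\mathbb Z/p\mathbb Z)^d$ by

$$\nu_\lambda(c)=s_\lambda^{-1}\,\#\{n\in\mathbb Z^d:\ |n|^2=\lambda,\ n\equiv c\ (\mathrm{mod}\ p)\}.$$

**Lemma 6.** *If $p\nmid2\lambda$ and $\lambda\ge p^6$, then $\nu_\lambda(c)\lesssim p^{1-d}$ for all $c$.*

*Proof.* We may assume $\nu_\lambda(c)\ne0$ and choose a representative $c\in\mathbb Z^d$ with $|c|^2=\lambda$. Some coordinate, say $c_1$, is not divisible by $p$. Use §2 with $R=\sqrt\lambda/p\ge p^2$.

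The points to be counted are $n=c+pu$ with $u\in\mathbb Z^d$ and $p|u|^2+2c\cdot u=0$. They all have $|u|\le2R$. Inserting the weight $e^{-\pi|u|^2/R^2}\ge e^{-4\pi}$, and then substituting $t=(\theta+j)/p$, we get

$$s_\lambda\nu_\lambda(c)\lesssim\int_0^1\prod_{i=1}^d|S(pt,2c_it)|\,dt=\int_0^1\frac1p\sum_{j=0}^{p-1}\prod_{i=1}^d\Big|S\Big(\theta,\frac{2c_i(\theta+j)}p\Big)\Big|\,d\theta .$$

Bound the factors with $i\ge2$ by (5). As $j$ varies, $2c_1j$ runs through all residues modulo $p$. So (4) applies to the first factor when $p\nmid q$. When $p\mid q$, use (5) for that factor too. By $d\ge5$ and (3),

$$\begin{aligned}s_\lambda\nu_\lambda(c)&\lesssim R^d\int_0^1D^{-5/2}\Big(\frac1p+\frac DR+\mathbf 1_{\{p\mid q\}}\Big)d\theta\\&\lesssim R^{d-2}\Big(\frac1p+\frac1R\sum_{q\le R}q^{-1/2}+\sum_{k\ge1}(pk)^{-3/2}\Big)\lesssim\frac{R^{d-2}}p,\end{aligned}$$

where the last step uses $R^{-1/2}\le1/p$. Since $R^{d-2}/p=p^{1-d}\lambda^{d/2-1}$, the lemma follows from (1). ∎

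**Proof of Theorem B.** Let $N$ be larger than a suitable absolute constant. The positive integer

$$\Delta=\prod_{1\le m\le N}m\ \prod_{1\le l<m\le N}(m!-l!)$$

has at most $N^2$ displayed factors, each at most $N^N$. Hence $\log\Delta\le N^3\log N$. Chebyshev's prime estimate gives $\sum_{p\le N^4/2}\log p\gtrsim N^4$, so some prime $p\le N^4/2$ does not divide $\Delta$. Then $p>N$, and the numbers $m!$ with $1\le m\le N$ are distinct and nonzero modulo $p$. Put

$$t=4p^{d-1}\le\tfrac14N^{4(d-1)},\qquad\Lambda=\{\mu_k!:\ \log N<\mu_k\le N\}.$$

Since $m!\ge e^{24m}$ for large $m$, every $\lambda\in\Lambda$ satisfies $\lambda\ge N^{24}\ge p^6$. So Lemma 6 applies to it.

The distribution $\nu_\lambda$ is supported on the quadric $|c|^2\equiv\lambda\pmod p$. Fixing $d-1$ coordinates leaves at most two choices for the last, so this quadric has at most $t/2$ points. The set $E_\lambda=\{c:\nu_\lambda(c)>1/t\}$ therefore carries mass at least $\frac12$, and Lemma 6 gives $\#E_\lambda\gtrsim t$. The sets $E_\lambda$, $\lambda\in\Lambda$, are disjoint because the quadrics are.

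Take a positive integer $L$ exceeding $\sqrt\lambda$ for all $\lambda\in\Lambda$, and let

$$H=p\mathbb Z^d\cap[-2pL,2pL)^d .$$

For $\lambda\in\Lambda$ and lattice points $x\in[-pL,pL)^d$, we have $A_\lambda\mathbf 1_H(x)=\nu_\lambda(x\bmod p)$. This smaller cube contains $(2L)^d=2^{-d}\#H$ points of each residue class. Hence

$$\#\{A_\star\mathbf 1_H>1/t\}\ge2^{-d}\,\#H\sum_{\lambda\in\Lambda}\#E_\lambda\gtrsim\big(\mathcal N(N)-\mathcal N(\log N)\big)\,t\,\#H .\qquad∎$$

**Remark.** For $\mu_k=2^{2^k}$, every $B_\gamma$ is finite, while $\mathcal N(N)-\mathcal N(\log N)\to\infty$. Theorems A and B therefore also recover the example of [LLLS] in which every $K_\gamma$ is finite but weak type $(1,1)$ fails.

## References

[C] B. Cook, *A note on discrete spherical averages over sparse sequences*, Proc. Amer. Math. Soc. 150 (2022); arXiv:1808.03822.

[H] K. Hughes, *The discrete spherical averages over a family of sparse sequences*, J. Anal. Math. 138 (2019); arXiv:1609.04313.

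[I] A. D. Ionescu, *An endpoint estimate for the discrete spherical maximal function*, Proc. Amer. Math. Soc. 132 (2004), 1411–1417.

[KLM] R. Kesler, M. T. Lacey and D. Mena, *Lacunary discrete spherical maximal functions*, New York J. Math. 25 (2019); arXiv:1810.12344.

[LLLS] S. Lee, J. Li, C.-W. Liang and C.-Y. Shen, *On endpoint estimates for discrete spherical averages over sparse sequences*, arXiv:2608.03004 (2026).

[MSW] A. Magyar, E. M. Stein and S. Wainger, *Discrete analogues in harmonic analysis: spherical averages*, Ann. of Math. 155 (2002), 189–208.

[Z] F. Zo, *A note on approximation of the identity*, Studia Math. 55 (1976), 111–122.
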